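# On the Satisfiability of Two-Variable and Local Logics with Many Data Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finite unordered structures whose elements carry any fixed number of data values, subject to functional dependencies. We determine exactly for which dependencies two-variable logic, with arbitrary additional binary relations, has a decidable satisfiability problem. The problem is decidable if and only if the closed sets of fields avoid one configuration of three sets, which we call a fork. The same criterion governs the radius-1 local logic of Bollig, Sangnier and Stietel with fieldwise comparisons. In particular, two-variable logic with three equivalence relations, which is undecidable, becomes decidable over finite structures under any nontrivial dependency. A hierarchy of equivalence relations is decidable exactly when it contains neither three incomparable relations nor two independent nested pairs.

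**Keywords:** two-variable logic, logics with data, functional dependencies, satisfiability problem.

## 1. Introduction

Logics with data describe structures whose elements carry values that can only be tested for equality. Most decidable ones allow one value per element. Applications ask for more: a process has an input and an output, and a database record has several attributes. Bollig, Sangnier and Stietel [BSS24] therefore studied finite unordered structures with several values per element. Their main decidability result concerns a local logic with two values. It is obtained by a reduction to two-variable logic with two equivalence relations [KT09]. This route seems to stop at two values, since three equivalence relations make two-variable logic undecidable [KO12].

However, the values of an element are rarely independent. A process identifier determines a machine, and a sender and a receiver together determine a channel. Such *functional dependencies* move the frontier. Any number of nested values can be handled, whereas two independent nested pairs cannot [FKM25]. The general question is thus which dependencies make satisfiability decidable.

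We answer this question completely. Call a set of fields *closed* if it contains every field that it determines. We prove the following.

> Satisfiability is decidable if and only if, for every closed set $X$, the sets $X\cap X'$, with $X'$ closed and $X'\not\subseteq X$, form a chain.

This holds for two-variable logic, with or without additional binary relations, and for the local logic of radius 1 with fieldwise comparisons. The decision procedure also handles conjunctions of the two logics and Presburger constraints on cardinalities, such as the resilience condition $n>3t$. The new decidable cases include:

- three values with any nontrivial dependency;
- any number of values, any two of which determine the others;
- any number of nested values together with one independent value.

Most of the work lies in the decidability proof. The usual reduction to integer linear programming does not apply directly, because the cardinalities realized by a sentence need not form a semilinear set. For instance, if $n$ elements are determined by two fields that take $l$ and $r$ values, then $n\le lr$. Our induction has to pass through such constraints repeatedly. We show instead that a finite model in the sense of *any* model of Peano arithmetic can be rebuilt as a truly finite one. Unsatisfiability is then always provable, which gives decidability.

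**Related Work.** Two-variable logic with two equivalence relations is decidable [KO12, KT09] and 2NEXP-complete [KMPT14]. The closest work is that of Fiuk, Kieroński and Michielini [FKM25]. They prove NEXP-completeness for one chain of equivalence relations and undecidability for two chains of length two. To our knowledge, no decidability result for two-variable logic was known beyond a chain or a pair of relations. Nested data have also been studied on words [BB07] and in the guarded fragment [Fiu26].

We use several earlier ideas.

- Lattice-valued distances are treated in [Bra18].
- The redirection of witnesses in Lemma 3.2 follows [GKV97, KO12]. Bounded counts are recorded in unary predicates, as in [BSS24].
- Lemma 3.1 is a variant of known facts on representative families and kernels of set systems [Bol65, Tuz85].
- Scaling up unbounded quantities is how constraints $x\le yz$ are solved in [GMWK02].
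- Linear sets that are realized only asymptotically come from the theory of vector addition systems [Ler11, GCL25].
- Carrying counter values along data equalities is a familiar source of undecidability, see [BB07].

**Outline.** Section 2 introduces the structures, the logics and the criterion. Section 3 proves decidability. Section 4 proves undecidability and derives the classification. Section 5 summarizes the results.

## 2. Structures and Logics

### 2.1. Data Structures and Schemas

A *$D$-data structure* is a nonempty finite set with maps $f_1,\dots,f_D$ to $\mathbb N$, called *fields*, and with some unary and binary relations. We write $a\sim_i a'$ if $f_i(a)=f_i(a')$. The structure satisfies the *dependency* $X\to i$ if any two elements that agree on all fields in $X$ also agree on field $i$.

A *schema* $\mathcal S$ consists of $D$ and a set of dependencies. A set $X$ of fields is *closed* if $i\in X$ whenever $X'\to i$ belongs to $\mathcal S$ and $X'\subseteq X$. Thus a structure satisfies $\mathcal S$ iff any two elements agree on a closed set of fields.

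**Definition 2.1.** A *fork* of $\mathcal S$ is a triple of closed sets $X,X_1,X_2$ such that $X_1\not\subseteq X$, $X_2\not\subseteq X$, and $X\cap X_1$ and $X\cap X_2$ are incomparable.

### 2.2. Two-Variable Logic and Local Logic

The logic $\mathrm{dFO}^2$ is first-order logic with two variables, equality, the symbols $\sim_i$, and arbitrary unary and binary symbols. Its *monadic* fragment has no binary symbols other than $=$ and the $\sim_i$.

The logic $\text{1-Loc-dFO}$ is that of [BSS24], with the comparisons $\sim_1,\dots,\sim_D$. The *view* of $a$ consists of the elements that agree with $a$ on some field. In it, a value $f_i(a')$ is kept if it equals $f_i(a)$, and is replaced by a fresh value otherwise. Let $\chi(x)$ be a first-order formula over unary symbols, $=$ and the $\sim_i$, with any number of variables. The modality $\langle\!\langle\chi\rangle\!\rangle_x$ evaluates $\chi$ in the view of $x$. Formulas are built from modalities and equalities by Boolean connectives and quantifiers.

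A *cardinality constraint* is a Presburger formula about the numbers of elements that satisfy given unary predicates.

For a logic $\mathcal F$, the problem $\mathrm{DataSat}(\mathcal F,\mathcal S)$ asks whether a given sentence of $\mathcal F$ holds in some data structure satisfying $\mathcal S$. As in [BSS24], only finite structures are considered.

### 2.3. Lattice-Valued Distances

Let $\Lambda$ be a finite lattice with least element $0$ and greatest element $1\neq0$. A *$\Lambda$-space* is a nonempty set with a symmetric $\Lambda$-valued distance $d$, which vanishes exactly on the diagonal and satisfies
$$d(a,a'')\le d(a,a')\vee d(a',a'').$$
The inequality says precisely that each relation $d\le\lambda$ is an equivalence. Its classes are the *classes of level $\lambda$*, or *$\lambda$-classes*.

Classes of different levels are regarded as different objects, and points are identified with $0$-classes. A class is *below* another if it is contained in it and has a smaller or equal level. If two classes of comparable levels meet, one is below the other.

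A *fork* of $\Lambda$ is a triple $(C,e_0,e_1)$ such that $e_0$ and $e_1$ are incomparable with $C$, and $C\vee e_0$ and $C\vee e_1$ are incomparable.

Given $\mathcal S$, order its closed sets by reverse inclusion and add a new least element $0$. Joins of closed sets in this lattice $\Lambda$ are intersections, so its forks are those of $\mathcal S$. Let the distance between distinct elements be the set of fields on which they agree. Up to renaming of values, the fields of a structure satisfying $\mathcal S$ are then the same thing as a finite $\Lambda$-space.

In a *labelled* space, each point has a subset of a fixed finite set of labels. A class has all labels of its points. Its *colour* consists of its level and its set of labels. The vector $v(A)$ gives the number of classes of $A$ of each colour.

For a label $\ell$ and levels $\mu\le\lambda$, the *uniqueness constraint* $(\ell,\mu,\lambda)$ says that two $\ell$-points at distance at most $\lambda$ are at distance at most $\mu$.

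### 2.4. Previously Known Results

A *linear set* $b+P^*$ consists of the vectors $b+\sum_{p\in P}m_pp$ with $m_p\in\mathbb N$. Here $P$ is a finite list of nonnegative vectors, called *periods*. The Presburger-definable sets are the finite unions of linear sets [GS66].

Every consistent extension of Peano arithmetic (PA) has an $\aleph_1$-saturated, strongly $\aleph_1$-homogeneous model $\mathbb M$ [Hod93, Ch. 10]. A set or space is *internal* if it is coded by an element of $\mathbb M$. The words *finite* and *bounded* always refer to standard numbers. Thus an internal set is infinite iff its size is nonstandard. We use three standard facts.

- **(M1)** Every true Presburger sentence holds in $\mathbb M$.
- **(M2)** If countably many definable sets cover an internal set, then finitely many of them do.
- **(M3)** Only countably many elements have a finite orbit under the automorphisms of $\mathbb M$ that fix a given element.

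When a vector over $\mathbb M$ is said to lie in a Presburger set, the definition of that set is read in $\mathbb M$.

## 3. Decidability in the Absence of Forks

Fix $\mathbb M$ as above. We turn an internal model into a finite one, in the following way.

- Step 1 replaces the formula by uniqueness constraints and a Presburger condition on class counts.
- Step 2 states the inductive claim. It provides large finite imitations of an internal space, in which all but boundedly many classes have bounded size.
- Step 3 splits a fork-free lattice into two smaller ones.
- Steps 4 and 5 imitate the two corresponding parts of the space and glue the results.

### Step 1: From Formulas to Labels

**Lemma 3.1.** *Let $K$ be a $\lambda$-class of an internal space, with $\lambda\ne0$. Let $X,X'\subseteq K$ be internal, and let $s\in\mathbb N$.*

1. *There is $R\subseteq X$, of size bounded in terms of $s$ and $\Lambda$, with the following property. If $a\in K$ is at distance exactly $\lambda$ from $m$ points of $X$, then it is at distance exactly $\lambda$ from at least $\min(s,m)$ points of $R$.*
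2. *Suppose $d(a,a')<\lambda$ for all $a\in X$ and $a'\in X'$. Then there is a set of classes strictly below $K$, of size bounded in terms of $\Lambda$, such that each such pair lies in one of them.*

*Proof.* Call a point and a class *close* if both are below some class strictly below $K$. Call a family of $\mu$-classes below $K$ *equilateral* if $\mu\vee d(a,a')$ has a constant value $\mu'$ for $a,a'$ in different members. By Ramsey's theorem, every sufficiently large family contains an equilateral one of prescribed finite size.

Suppose a point is close to more than $|\Lambda|$ members of an equilateral family. Two of the witnessing classes have the same level, so they coincide, and that level is at least $\mu'$. Hence the point is close to the $\mu'$-class that contains the whole family.

(1) Choose an internal $R$ with the property, of minimal size. If it is too large, it contains equilateral points $a_1,\dots,a_{s+|\Lambda|+1}$. By minimality, some $a$ is at distance $\lambda$ from $a_1$ and from at most $s$ points of $R$. Then $a$ is close to more than $|\Lambda|$ of the $a_i$, and therefore to $a_1$. This is a contradiction.

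(2) We may assume $X'\neq\emptyset$. Call a class *good* if it is close to every point of $X'$. The points of $X$ are good. The maximal good classes are bounded in number, since an equilateral family of $|\Lambda|+1$ of them would lie strictly below a good class. Take all classes that are strictly below $K$ and above a maximal good class. ∎

**Lemma 3.2.** *Let $A$ be an internal model of $\mathcal S$ and of $\varphi\wedge\psi\wedge\rho$, where $\varphi\in\mathrm{dFO}^2$, $\psi\in\text{1-Loc-dFO}$, and $\rho$ is a cardinality constraint. There are an internal labelling of $A$ and a Presburger set $Q\ni v(A)$ with the following property. Every finite labelled space $B$ that satisfies the uniqueness constraints true in $A$ and has $v(B)\in Q$ expands to a model of $\mathcal S$ and $\varphi\wedge\psi\wedge\rho$.*

*Proof.* Put $\varphi$ in Scott normal form $\forall x\forall y\,\varphi_0\wedge\bigwedge_{m=1}^t\forall x\exists y\,\varphi_m$ [GKV97], and fix witnesses in $A$. Let $s$ exceed $t$ and the quantifier rank of $\psi$. We regard the distance of a pair as part of its 2-type. A *$\lambda$-witness* of $a$ is a witness at distance exactly $\lambda$ from $a$.

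*Bounding the witnesses.* Let $K$ be a $\lambda$-class with $\lambda\neq0$. Apply Lemma 3.1(1) to the points of each 1-type in $K$, and let $R_1$ be the union of the resulting sets. Obtain $R_2$ from $R_1$, and $R_3$ from $R_2$, by adding all $\lambda$-witnesses.

For each $a\in K\setminus R_2$, map its $\lambda$-witnesses injectively to points of $R_1$ with the same 1-types and at distance $\lambda$ from $a$. Copy the old 2-types onto these new pairs. No point of $R_2$ loses a witness, and different classes $K$ affect different pairs. So $A$ is still a model, and all $\lambda$-witnesses of points of $K$ lie in the bounded set $R_3$. Number the points of $R_3$.

*The labels.* The *kind* of a point $a$ records its 1-type and, for each $\lambda\ne0$:

- its number in its $\lambda$-class, if it has one;
- the list of the 2-types of $(a,a')$, where $a'$ runs through the numbered points of that class.

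There are finitely many kinds. We introduce three sorts of labels.

1. The point numbered $i$ in a $\lambda$-class gets the label $(\lambda,i)$.
2. Whenever no pair of points of kinds $\alpha,\beta$ is at distance $\lambda\neq 0$ in $A$, apply Lemma 3.1(2) to the points of these kinds in each $\lambda$-class. Number all classes so obtained within each $\lambda$-class. The points of the $i$-th one get the label $(\lambda,\mu,i)$, where $\mu<\lambda$ is its level.
3. Each point gets a label that names its kind together with all its other labels.

The constraints $((\lambda,i),0,\lambda)$ and $((\lambda,\mu,i),\mu,\lambda)$ hold in $A$. Let $Q$ consist of the vectors that satisfy $\rho$, agree with $v(A)$ in its standard coordinates, and are at least $s$ in the others.

*Expanding $B$.* Let $a,a'\in B$ have kinds $\alpha,\beta$ and distance $\lambda\neq 0$. We claim that such a pair also occurs in $A$. The $\lambda$-class of $a$ has the colour of a class of $A$. That class contains points with the same labels as $a$ and $a'$. If the claim failed, these points would share a label $(\lambda,\mu,i)$. Uniqueness in $B$ would then give $d(a,a')\le\mu<\lambda$, a contradiction.

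Define the 1-types in $B$ by the kinds. For each unordered pair, copy the 2-type of a pair of $A$ with the same kinds and distance. Then $\forall x\forall y\,\varphi_0$ holds.

By its colour and by uniqueness, the $\lambda$-class of $a\in B$ contains exactly one point $a'$ labelled $(\lambda,i)$ for each position $i$ of the $\lambda$-list of $a$, and no other numbered point. The 2-type of $(a,a')$ is the listed one. For $a'\ne a$ this holds because it was copied from a pair with the same kinds at distance at most $\lambda$. Hence $a$ has all its witnesses, and $B\models\varphi$.

Next, count the points of a given 1-type at distance $\lambda$ from $a$, up to the threshold $s$. In $A$, the result can be read from the $\lambda$-list of $a$, by the choice of $R_1$. The same is true in $B$. Indeed, if the list shows fewer than $s$ such points, then in $A$ no point of this kind has an unnumbered one, and the claim transfers this to $B$.

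These counts and the 1-type of $a$ determine its view up to quantifier rank $s$. So the modalities of $\psi$ depend only on kinds, in the same way in $A$ and $B$. The numbers of points of each kind agree up to $s$, hence $B\models\psi$. Finally, $B\models\rho$ by the choice of $Q$. ∎

### Step 2: Sketches and Descriptions

Let $L=b+P^*$. A *direction* of $L$ is a sum $\sum_p c_pp$ with standard integers $c_p\ge1$. A vector $v$ is *deep in $L$* if $v=b+\sum_p m_pp$ with all $m_p$ nonstandard. In that case, for every standard $x\in L$ and every direction $r$:

$(*)$ the vector $x+Nr$ agrees with $v$ in the standard coordinates of $v$, and is at least $N$ in the others.

**Lemma 3.3.** *Let $v$ lie in a Presburger set $Q$. Let $\pi$ be a linear map with coefficients in $\mathbb N$ such that $\pi(v)$ is deep in $L$. Then $v$ is deep in a linear set $L'\subseteq Q$ such that $\pi$ maps $L'$ into $L$, and maps directions of $L'$ to directions of $L$.*

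*Proof.* Consider the Presburger set of pairs $(u,m)$ with $u\in Q$ and $\pi(u)=b+\sum_pm_pp$. It contains a pair $(v,m)$ with all $m_p$ nonstandard. By (M1), this pair lies in one of its linear components. Move the periods that have standard coefficients into the base. Each coordinate $m_p$ is then positive in some remaining period. Projecting to $u$ gives $L'$. ∎

Let $A$ be an internal labelled space and $Z$ a finite set of its classes. The space $A^Z$ has, for each $z\in Z$, an extra label $z$ on the points in $z$ and an extra label $\bar z$ on the points outside $z$. The *$Z$-colour* of a class is its colour in $A^Z$. We put $v_Z(A)=v(A^Z)$.

**Definition 3.4.** Let $W$ be a finite set of classes of $A$. A *$W$-sketch* $(B,h)$ of $A$ consists of:

- a finite labelled space $B$ that satisfies all uniqueness constraints true in $A$;
- a colour-preserving injection $h$ from the classes of $B$ to the classes of $A$, whose image contains $W$.

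Writing $w^B=h^{-1}(w)$, we require:

**(S)** if $K$ meets $w^B$, where $w\in W$, then $h(K)$ meets $w$.

A *description* of $A$ is a pair $(Z,L)$ such that $Z$ is a finite set of classes that includes the $1$-class, $v_Z(A)$ is deep in $L$, and the following holds. For every finite $W\supseteq Z$, every standard $x\in L$ and every direction $r$ of $L$, there is $k$ such that, for all large $N$, some $W$-sketch $(B,h)$ satisfies:

1. the numbers of classes of each $Z$-colour in the image of $h$ are given by $x+Nr$;
2. every class $K$ of $B$ with $h(K)\notin Z$ has at most $k$ points.

By (S), if $K$ is above or below $w^B$, then $h(K)$ is above or below $w$, respectively.

Only the $W$-colours of the images matter in a sketch. Given $k'$, fix $k'$ classes of $A$ of each $W$-colour, or all of them if there are fewer. By permuting images within $W$-colours, we can map any $k'$ prescribed classes of $B$ into this fixed finite set. We call this *normalizing* $h$.

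**Proposition 3.5.** *If $\Lambda$ has no fork, then every internal labelled $\Lambda$-space has a description.*

The proof, by induction on $|\Lambda|$, takes up Steps 3 to 5. Lemma 3.3, applied to the map that forgets the labels from $Z$, gives the following consequence of a description.

**Corollary 3.6.** *Suppose $A$ has a description. For every finite $W$ and every Presburger set $Q\ni v(A)$, there is a $W$-sketch $(B,h)$ with $v(B)\in Q$.*

### Step 3: Removing an Ear

**Lemma 3.7.** *Let $\Lambda$ be fork-free with $|\Lambda|\ge3$. There are a coatom $E$ and a level $C<E$ such that, for the* ear *$(C,E]=\{\lambda: C<\lambda\le E\}$ and $\Lambda_0=\Lambda\setminus(C,E]$:*

1. *every $\lambda\le E$ is comparable with $C$;*
2. *no element of $\Lambda_0\setminus\{1\}$ is above an element of the ear.*

*Both $\Lambda_0$ and $\Lambda_1=[C,E]$ are fork-free lattices, smaller than $\Lambda$ and with at least two elements.*

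*Proof.* If there is only one coatom $E$, take $C=0$. Otherwise choose distinct coatoms $E,E'$ with $C=E\wedge E'$ maximal.

Suppose that $e_0\le E$ and $e_1\le E'$ are both incomparable with $C$. If $C\vee e_0$ and $C\vee e_1$ were comparable, the smaller would be at most $E\wedge E'=C$, which is impossible. So we would have a fork. Hence (1) holds for one of the two coatoms, say $E$.

An element violating (2) lies below a coatom $E''\ne E$. Then $E\wedge E''>C$, contrary to maximality.

By (1), $\Lambda_0$ is closed under joins, and it contains $0$ and $1$. The interval $\Lambda_1$ is also closed under joins. A fork in either would be a fork in $\Lambda$. ∎

Let $A$ be an internal labelled $\Lambda$-space. We call its $C$-classes *cells*, its $E$-classes *blocks*, and its classes with level in the ear *ear classes*.

Replacing every distance in the ear by $1$ gives a $\Lambda_0$-space $A_0$. By (2), its classes are the classes of $A$ with level in $\Lambda_0$. Each block is a labelled $\Lambda_1$-space whose points are its cells. Let $U_1$ be the set of uniqueness constraints that hold in every block.

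Two distinct cells are *adjacent* if some class with level in $\Lambda_0\setminus\{1\}$ meets both. Points in different cells of one block have their distance in the ear. Hence:

**(O)** no block of $A$ contains two adjacent cells.

**Lemma 3.8.** *Let $B_0$ be a finite $\Lambda_0$-space satisfying the uniqueness constraints of $A_0$. Take finitely many finite $\Lambda_1$-spaces satisfying $U_1$, and call their points* slots. *Suppose that a label-preserving bijection places the cells of $B_0$ in the slots, and that no two adjacent cells are placed in the same $\Lambda_1$-space.*

*Then there is a $\Lambda$-space $B$ with the classes of $B_0$ at the levels in $\Lambda_0$ and with the given $\Lambda_1$-spaces as its blocks. It satisfies every uniqueness constraint $(\ell,\mu,\lambda)$ of $A$ with $\lambda\ne1$.*

*Proof.* If two points lie in different cells placed in the same space, give them the distance of the two slots. Otherwise keep their distance from $B_0$.

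For $\lambda\in\Lambda_0\setminus\{1\}$, the relation $d\le\lambda$ is that of $B_0$, by (2) and the hypothesis on adjacent cells. For $\lambda$ in the ear, it is induced by the slots, by (1). So all these relations are equivalences.

If $\lambda\in\Lambda_0\setminus\{1\}$, the constraint is one of $A_0$. If $\lambda$ is in the ear and $\mu\ge C$, it belongs to $U_1$. If $\lambda$ is in the ear and $\mu<C$, it is the conjunction of $(\ell,C,\lambda)\in U_1$ and the constraint $(\ell,\mu,C)$ of $A_0$. ∎

### Step 4: Special and Ordinary Blocks

Assume Proposition 3.5 for $\Lambda_0$ and $\Lambda_1$. Orbits below are taken under the automorphisms of $\mathbb M$ that fix $A$.

For each block $Y$ with an infinite orbit, take a description $(Z,L)$ of $Y$ and project $L$ by forgetting the labels from $Z$. The vector $v(Y)$ is deep in the projection. There are countably many linear sets, so (M2) and (M3) apply. They give blocks $Y_1,\dots,Y_n$ with infinite orbits, and with projected linear sets $L_i=b_i+P_i^*$, such that
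$$v(Y)\in L_1\cup\dots\cup L_n$$
for all but finitely many blocks $Y$. The blocks that satisfy this condition are *ordinary*, and the others are *special*.

Choose a description $(Z_Y,L_Y)$ of each special block $Y$. Let $Z_1$ be the union of the sets $Z_Y$. Its members are cells and ear classes of $A$, and they include the special blocks themselves. Next choose a description $(Z_0,L_0)$ of $A_0^{Z_1}$. Let $Z_0^-$ be $Z_0$ without the $1$-class.

For an ordinary block $Y$, obtain $Y^+$ by giving a new label $z$ to each cell that meets $z$, for $z\in Z_0^-$. By (O), each new label occurs on at most one cell of $Y$.

A finite $\Lambda_1$-space with these labels is *admissible* if it satisfies $U_1$ and has each new label on at most one point. A vector is *realizable* if it is the vector of an admissible space. Every sketch of a space $Y^+$ is admissible. Put
$$v_*=\sum_{Y\text{ ordinary}}v(Y^+).$$

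**Lemma 3.9.** *There are a linear set $L_*$ in which $v_*$ is deep, and a Presburger set $Q_Y\ni v(Y^+)$ for each ordinary $Y$, with the following property.*

*Let $x\in L_*$ be standard and let $r$ be a direction of $L_*$. For finitely many distinct ordinary blocks $Y$, let admissible spaces $B_Y$ with $v(B_Y)\in Q_Y$ be given. Then, for all large $N$, the vector $x+Nr-\sum_Yv(B_Y)$ is a sum of vectors of admissible spaces whose sizes are bounded independently of $N$.*

*Proof.* Call $v(Y^+)-v(Y)$ the *pattern* of $Y$. Only boundedly many classes of $Y^+$ have a new label, so there are finitely many patterns.

*Realizable directions.* Fix $i\le n$. Infinitely many blocks in the orbit of $Y_i$ share a pattern $\sigma_i$. For each of them, $v(Y^+)$ is deep in $\sigma_i+L_i$.

Such a block $Y$ has a description that projects to $L_i$. Use it with a set $W$ that includes the cells $w$ bearing new labels, and copy these labels to the points $w^B$. A class $K$ contains $w^B$ iff $h(K)$ contains $w$, by (S) and injectivity. So the pattern is preserved, and we obtain:

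$(\dagger)$ if $x'\in\sigma_i+L_i$ is standard and $r'$ is a direction of $L_i$, then $x'+Nr'$ is realizable for all large $N$.

Fix a realizable $g_i\in\sigma_i+L_i$. For infinitely many ordinary blocks $Y$, the vector $v(Y^+)$ is deep in $g_i+P_i^*$.

*Bases for all blocks.* Let $Y$ be ordinary with pattern $\sigma$, and write $v(Y^+)=\sigma+b_i+\sum_{p\in P_i} m_pp$. By Corollary 3.6, there is a realizable $g=\sigma+b_i+\sum_pm'_pp$ with $m'_p=m_p$ whenever $m_p$ is standard. Hence $v(Y^+)\in g+P_i^*$.

By (M2), finitely many sets $g_j+P_{i(j)}^*$, with $g_j$ realizable, cover all these vectors. Let the first $n$ of them be the sets $g_i+P_i^*$ above.

Assign internally to each ordinary $Y$ an index $j$ and a representation of $v(Y^+)$ in $Q_Y:=g_j+P_{i(j)}^*$. We can arrange that each $i\le n$ is assigned to infinitely many blocks, one of which has only nonstandard coefficients. To do so, choose $n$ distinct deep blocks first, and then disjoint infinite internal subsets of the $n$ sets of eligible blocks.

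Summing over all ordinary blocks gives
$$v_*=\sum_jn_jg_j+\sum_{i\le n}\sum_{p\in P_i}m_{i,p}\,p,$$
where $n_1,\dots,n_n$ and all $m_{i,p}$ are nonstandard. Define $L_*$ by taking the terms with standard $n_j$ as its base. Its periods are the remaining $g_j$ and the members of all $P_i$.

*Realization.* We have
$$x+Nr-\sum_Yv(B_Y)=\sum_jn_j(N)\,g_j+\sum_{i\le n}(x_i+Nr_i).$$
Here $r_i$ is a direction of $L_i$, and $x_i$ is a fixed integer combination of $P_i$. For large $N$, every $n_j(N)$ is nonnegative. If $n_j$ is standard, this is because the chosen blocks are distinct. Moreover, $n_i(N)\ge N-O(1)$ for $i\le n$.

By $(\dagger)$, there is $N_0\ge2$ such that $g_i+x_i+N_0r_i$ and all $g_i+tr_i$ with $t\ge N_0$ are realizable. Write $N-N_0$ as a sum of at most $N/2$ integers from $[N_0,2N_0)$. Then $x_i+Nr_i$ can be distributed over at most $N/2+1$ copies of $g_i$, and enough copies are available. All resulting summands come from one finite set of realizable vectors. ∎

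### Step 5: Gluing

*Proof of Proposition 3.5.* Suppose first that $\Lambda=\{0,1\}$. Let $Z$ consist of the $1$-class. Let $L$ fix the standard coordinates of $v_Z(A)$ and leave the others free. Subspaces of $A$ provide the required sketches.

For $|\Lambda|\ge3$, we use the notation of Steps 3 and 4. Let $Z$ consist of $Z_1$ and all classes of $A$ above a member of $Z_0$. The vectors
$$v_{Z_0}(A_0^{Z_1}),\qquad v_{Z_Y}(Y)\ \ (Y\text{ special}),\qquad v_*$$
are images of $v_Z(A)$ under linear maps $\pi_0,\pi_Y,\pi_*$. They are deep in $L_0,L_Y,L_*$, respectively. Lemma 3.3, applied to the product of these sets, gives a linear set $L$ in which $v_Z(A)$ is deep.

We show that $(Z,L)$ is a description. Fix $W\supseteq Z$, a standard $x\in L$ and a direction $r$. Put $u=x+Nr$, with $N$ large. From now on, *bounded* means bounded independently of $N$.

Let $W^-$ consist of the members of $W$ with level in $\Lambda_0\setminus\{1\}$. It contains $Z_0^-$. For a cell of $A$ we define:

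- its *type*: its labels in $A^{Z_1}$ and the set of members of $Z_0^-$ that it meets;
- its *profile*: its type and the set of members of $W^-$ that it meets.

The type shows in which special block, if any, the cell lies. A cell is *rare* if only finitely many cells have its profile. There are finitely many rare cells, and every cell in $W$ is rare.

**(a) Blocks treated individually.** An ordinary block is *of the first kind* if it contains a rare cell or an ear class from $W$.

For $Y$ special or of the first kind, let $W_Y$ consist of the ear classes from $W$ inside $Y$, the rare cells of $Y$, and the cells of $Y$ that meet a member of $W^-$. This set is finite by (O). For special $Y$ it contains $Z_Y$.

- If $Y$ is of the first kind, fix a $W_Y$-sketch $(B_Y,h_Y)$ of $Y^+$ with $v(B_Y)\in Q_Y$. Let $\Delta_Y$ be the set of images of all its slots.
- If $Y$ is special, take a $W_Y$-sketch $(B_Y,h_Y)$ of $Y$ for the vector $\pi_Y(u)$ from its description. Boundedly many slots lie in classes $w^{B_Y}$ with $w\in W_Y\setminus Z_Y$. Normalize $h_Y$ so that their images lie in a finite set $\Delta_Y$ of cells, independent of $N$. Add to $\Delta_Y$ the cells in $W_Y$.

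Let $\Delta$ be the union of the sets $\Delta_Y$. It is finite, independent of $N$, and contains all rare cells.

**(b) The $\Lambda_0$-part.** Let $W_0$ consist of $W^-$, $\Delta$ and the $1$-class. Take a $W_0$-sketch $(B_0,h_0)$ of $A_0^{Z_1}$ for the vector $\pi_0(u)$, with size bound $k_0$. A cell of $B_0$ inherits the type and profile of its $h_0$-image.

A cell $c$ of $B_0$ is *exposed* if $h_0(c)\notin\Delta$ and $c$ meets $w^{B_0}$ for some $w\in W^-\setminus Z_0$. At most $k_1=k_0|W^-|$ cells are exposed.

**(c) The remaining blocks.** Consider a non-rare profile that involves a member of $W^-$. By (O), its cells lie in infinitely many different blocks. For each such profile choose $k_1$ of its cells $c^*$. Do this so that all chosen cells lie in distinct ordinary blocks that are not of the first kind. These blocks are *of the second kind*. For each of them, fix a $\{c^*\}$-sketch $(B_Y,h_Y)$ of $Y^+$ with $v(B_Y)\in Q_Y$.

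Lemma 3.9 now provides admissible spaces of bounded size, called *fillers*. Together with the sketches of the first and second kind, they have total vector $\pi_*(u)$.

**(d) Placing the cells.** A slot of a special $B_Y$ has the type of its $h_Y$-image. Any other slot has the type shown by its labels, and lies outside all members of $Z_1$.

For each type, the number of cells of $B_0$ and the number of slots both equal the number prescribed by $u$. This is immediate for cells, and for slots outside the special blocks. In a special block $Y$, the cells that meet a member of $Z_0^-$ belong to $W_Y$. Their types therefore have the right counts, by $(*)$. The counts of the other types follow by subtraction from $\pi_Y(u)$.

We first *pin* boundedly many cells, in a type-preserving way.

- If $c\in\Delta$ is the $h_Y$-image of a slot, place $c^{B_0}$ in that slot. This fills all blocks of the first kind.
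- Place each exposed cell in the slot of its own chosen cell $c^*$ with the same profile.

Place the other cells by any type-preserving bijection. We must ensure that no block receives two adjacent cells.

*Special blocks.* A cell placed in $B_Y$ does not have the label $\bar Y$, so all its points have the label $Y$. By (O), $A_0^{Z_1}$ satisfies the constraints $(Y,C\wedge\mu,\mu)$ for all $\mu\in\Lambda_0\setminus\{1\}$. So does $B_0$, which excludes adjacency.

*Blocks of the first kind.* All their cells are pinned. If two were adjacent, (S) for $h_0$ would give two adjacent cells in one block of $A$.

*Blocks of the second kind and fillers.* Adjacency through a class $z^{B_0}$ with $z\in Z_0^-$ is impossible, since two slots would carry the label $z$. Call two cells *in conflict* if they are adjacent through any other class.

The cells placed in these blocks are not rare. So each has at most $k_0$ points, and is in conflict with at most $|\Lambda|k_0^2$ cells. Each of these blocks has bounded size and at most one pinned cell.

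Suppose one of them contains a conflict, and let $c$ be an unpinned cell involved. By $(*)$, there are at least $N-O(1)$ unpinned cells $c'$ of the same type. Only boundedly many of them:

- lie in the block of $c$; or
- are in conflict with a cell of that block; or
- lie in a block containing a cell in conflict with $c$.

Exchanging $c$ with any other $c'$ reduces the number of conflicts inside blocks. By repeating this, we remove them all.

Lemma 3.8 now gives a $\Lambda$-space $B$.

**(e) The map $h$.** Define the *coarse colour* of a class of $A$ as follows.

- At a level in $\Lambda_0$, it is the $Z_0$-colour in $A_0^{Z_1}$.
- For an ear class in a special block $Y$, it is $Y$ together with the $Z_Y$-colour.
- For an ear class in an ordinary block $Y$, it is the colour in $Y^+$.

The $Z$-colour determines the coarse colour. The classes of $B$ receive coarse colours from $h_0$, from $h_Y$ and from their own labels, respectively. The numbers of these colours are those prescribed by $u$.

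Let $\mathcal K$ be the following bounded set of classes of $B$:

- the classes $w^{B_0}$ with $w\in W_0$, and the classes of $B_0$ that meet some $w^{B_0}$ with $w\in W_0\setminus Z_0$;
- all ear classes in blocks of the first or second kind;
- in each special $B_Y$, the ear classes that are above some $w^{B_Y}$ with $w\in W_Y$, or that meet some $w^{B_Y}$ with $w\in W_Y\setminus Z_Y$.

On $\mathcal K$, let $h$ agree with $h_0$ or $h_Y$. This map is injective, and its image contains $W\cup W_0$.

By $(*)$, each $Z$-colour occurs in $h(\mathcal K)$ at most as often as $u$ prescribes, and in $A$ at least as often. So $h$ extends to an injection that preserves coarse colours and whose image has $Z$-colour counts $u$. This is condition 1 of Definition 3.4.

Since $h$ is injective and preserves colours, $B$ also satisfies the constraints $(\ell,\mu,1)$ of $A$. Lemma 3.8 gave the other uniqueness constraints.

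**(f) Condition (S).** Let $K$ meet $w^B$, where $w\in W\cup W_0$ is not the $1$-class.

*Case 1: neither $K$ nor $w$ is an ear class.* If $K\in\mathcal K$, use (S) for $h_0$. Otherwise $w\in Z_0$, and the coarse colour of $K$ records that $h(K)$ meets $w$.

*Case 2: only $w$ is an ear class.* Then $K$ meets a cell placed in $w^B$. If $w\in Z_1$, this cell does not have the label $\bar w$, so all its points have the label $w$. The coarse colour of $K$ then records that $h(K)$ meets $w$. If $w\notin Z_1$, the cell is a pinned cell $c^{B_0}$ with $c\in\Delta$ and $c\subseteq w$. By Case 1, $h(K)$ meets $c$.

*Case 3: both are ear classes.* They lie in the same $B_Y$. If $K\in\mathcal K$, use (S) for $h_Y$. Otherwise $Y$ is special and $w\in Z_Y$, and the coarse colour suffices.

*Case 4: only $K$ is an ear class.* Then $K$ contains a cell $c$ that meets $w^B$. Hence $h_0(c)$ meets $w$. There are two possibilities.

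- Suppose $c$ is placed in $B_Y$ with $Y$ special or of the first kind. Then $h_0(c)$ lies in $Y$, so it belongs to $W_Y$ and $c$ is pinned. Thus $K\in\mathcal K$, and $h(K)=h_Y(K)$ contains $h_0(c)$.
- Otherwise $h_0(c)\notin\Delta$. If $w\in Z_0$, the slot of $c$ has the label $w$, which the coarse colour of $K$ records. If $w\notin Z_0$, then $c$ is exposed. So $h(K)$ contains a cell $c^*$ with the same profile as $c$, and this cell meets $w$.

**(g) Sizes.** Let $h(K)\notin Z$. If $K$ has its level in $\Lambda_0$, it has at most $k_0$ points. If $K$ is an ear class, it has boundedly many cells. None of them is mapped into $Z_0$, since by (S) that would put $h(K)$ in $Z$. So each has at most $k_0$ points. This is condition 2 of Definition 3.4. ∎

### Step 6: Putting It All Together

**Theorem 3.10.** *The following problem is decidable. Given a fork-free schema $\mathcal S$, sentences $\varphi\in\mathrm{dFO}^2$ and $\psi\in\text{1-Loc-dFO}$, and a cardinality constraint $\rho$, does $\varphi\wedge\psi\wedge\rho$ have a finite model satisfying $\mathcal S$?*

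*Proof.* Let $\theta$ be the arithmetic sentence stating that such a model exists. Suppose PA does not refute $\theta$. Then some $\mathbb M$ as in Section 2.4 contains an internal model. Label it as in Lemma 3.2. By Proposition 3.5 and Corollary 3.6, it has a sketch $(B,h)$ with $v(B)\in Q$. By Lemma 3.2, $B$ expands to a finite model.

So either a finite model exists or PA refutes $\theta$. Since PA is sound, not both. We search for a model and for a refutation in parallel. ∎

## 4. Undecidability and the Classification

### 4.1. Undecidability in the Presence of a Fork

**Theorem 4.1.** *If $\mathcal S$ has a fork, then $\mathrm{DataSat}$ over $\mathcal S$ is undecidable for monadic $\mathrm{dFO}^2$ and for $\text{1-Loc-dFO}$.*

*Proof.* Let $(C,e_0,e_1)$ be a fork, and put $E_j=C\vee e_j$. For $j=0,1$ we have
$$e_j\not\le C,\qquad C\not\le e_j,\qquad e_{1-j}\not\le E_j.$$
None of these five levels is $0$ or $1$. So each is a nonempty set of fields, and its relation is a conjunction of atoms $x\sim_i y$.

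We reduce from the halting problem for two-counter machines started with zero counters [Min67]. Transitions increment a counter, decrement it, or test it for zero.

A $C$-class, again called a cell, represents a configuration. Each point is a *head* or a *token* of one of the two counters. Tokens may be marked *in* or *out*. All points of a cell carry the same *parity* $j\in\{0,1\}$, the same incoming transition (or *start*), and the same outgoing transition (or *halt*). These must fit the control states of the machine. The sentence also states the following.

1. For $j=0,1$, points of equal parity lie in the same cell if they are $E_j$-related, and are equal if they are $e_j$-related.
2. A non-halting point of parity $j$ is $E_j$-related to a point of the other parity, whose incoming transition is its outgoing one.
3. In a non-halting cell of parity $j$, a token is $e_j$-related to a token of the same counter and the other parity iff it is not marked *out*.
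4. In a non-starting cell of parity $j$, a token is $e_{1-j}$-related to a token of the same counter and the other parity iff it is not marked *in*.
5. If the outgoing transition decrements a counter, the cell has exactly one *out* token, and it belongs to that counter. Otherwise it has none. The same holds for incoming increments and *in* tokens. If the outgoing transition tests a counter for zero, the cell has no token of that counter.
6. A starting cell exists, and starting cells have no tokens.

Each condition has the form $\forall x\,\chi$ or $\exists x\,\chi$, where $\chi$ quantifies only over points $y$ related to $x$ by one of the five levels. So the sentence can be written in both logics.

Consider a finite model. By 1 and 2, each non-halting cell of parity $j$ has a unique successor, namely the other cell of its $E_j$-class. The successor map is injective and never reaches a starting cell. By 1, 3 and 4, the relation $e_j$ matches the tokens of a cell that are not *out* with the tokens of its successor that are not *in*. By 5 and 6, the successors of a starting cell form a run. Since the model is finite, this run halts.

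Conversely, take a halting run. Give each counter unit an identifier that it keeps from its creation to its removal, and use one more identifier for the head. The points are the pairs $(t,\iota)$ such that $\iota$ is present at time $t$. The parity is $t\bmod 2$. Put
$$d((t,\iota),(t',\iota'))=d_1(t,t')\vee d_2(\iota,\iota').$$
Here $d_2$ is $C$ on distinct identifiers. On distinct times, $d_1(t,t+1)=e_{t\bmod 2}$, and $d_1(t,t')=e_0\vee e_1$ if $|t-t'|\ge2$. Both functions satisfy the triangle inequality, so $d$ defines a $\Lambda$-space.

By the three relations displayed at the start, the cells are the time slices. The relation $E_j$ joins the slices $t$ and $t+1$ for $t\equiv j \pmod 2$. The relation $e_j$ joins equal identifiers in such slices. With the evident labels, conditions 1 to 6 hold. ∎

### 4.2. The Classification

Theorems 3.10 and 4.1 give our main result.

**Theorem 4.2.** *For every schema $\mathcal S$, the following are equivalent:*

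1. *$\mathcal S$ has no fork;*
2. *$\mathrm{DataSat}(\mathrm{dFO}^2,\mathcal S)$ is decidable;*
3. *$\mathrm{DataSat}(\text{monadic }\mathrm{dFO}^2,\mathcal S)$ is decidable;*
4. *$\mathrm{DataSat}(\text{1-Loc-dFO},\mathcal S)$ is decidable.*

We call such a schema *decidable*. A *hierarchy* is a schema given by a partial order on the fields, with a dependency $\{i\}\to j$ whenever $i\le j$.

**Corollary 4.3.**

1. *A schema with three fields is decidable iff it contains a dependency $X\to i$ with $i\notin X$.*
2. *A schema in which any two fields determine all others is decidable.*
3. *A hierarchy is decidable iff it contains neither three pairwise incomparable fields nor two chains of two fields with no comparability between the chains.*

*Proof.* In a fork, $X$ has at least two fields and is not the set of all fields. This proves (2). With three fields, it forces $X,X_1,X_2$ to be the three sets of size two. These are all closed iff every set is closed, which proves (1).

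For (3), the closed sets are the upward closed sets. Given a fork, choose
$$i_1\in (X\cap X_1)\setminus X_2,\quad i_2\in (X\cap X_2)\setminus X_1,\quad j_1\in X_1\setminus X,\quad j_2\in X_2\setminus X.$$
By upward closure, the pairs $\{i_1,i_2\}$, $\{j_1,i_2\}$ and $\{j_2,i_1\}$ are incomparable. Also $i_1\not\le j_1$ and $i_2\not\le j_2$. If no three fields are pairwise incomparable, then $j_1<i_1$ and $j_2<i_2$. It follows that $j_1$ and $j_2$ are incomparable too, and we have the two chains.

Conversely, three incomparable fields give a fork formed by the upward closures of their three pairs. Two such chains give the fork ${\uparrow}\{i_1,i_2\}$, ${\uparrow}j_1$, ${\uparrow}j_2$. ∎

## 5. Conclusion

One combinatorial condition decides, for every number of data values and every set of functional dependencies, whether two-variable logic and radius-1 local logic have a decidable satisfiability problem. Table 1 places the main instances next to the earlier results.

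| Fields and dependencies | Finite satisfiability of $\mathrm{dFO}^2$ | Source |
|---|---|---|
| Two independent fields | 2NEXP-complete | [KT09, KMPT14] |
| One chain | NEXP-complete | [FKM25] |
| Three independent fields | Undecidable | [KO12] |
| Two independent chains of length two | Undecidable | [FKM25] |
| Three fields, any nontrivial dependency | Decidable | Corollary 4.3(1) |
| Any two fields determine all others | Decidable | Corollary 4.3(2) |
| One chain and one independent field | Decidable | Corollary 4.3(3) |
| Arbitrary schema | Decidable iff fork-free | Theorem 4.2 |

*Table 1. Summary of the results.*

Our procedure searches for proofs, and we derive no complexity bound from it. The complexity of the new decidable cases remains to be determined. We have also not treated infinite models, or the diagonal comparisons of [BSS24] between different fields. It would be interesting to know whether forks mark the frontier for infinite models as well.

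## References

- [BB07] H. Björklund and M. Bojańczyk. Shuffle expressions and words with nested data. *MFCS*, 2007.
- [Bol65] B. Bollobás. On generalized graphs. *Acta Math. Acad. Sci. Hungar.* 16, 1965.
- [Bra18] S. Braunfeld. Λ-ultrametric spaces and lattices of equivalence relations. arXiv:1811.11120.
- [BSS24] B. Bollig, A. Sangnier and O. Stietel. On the satisfiability of local first-order logics with data. *Log. Methods Comput. Sci.* 20(3), 2024.
- [Fiu26] O. Fiuk. The guarded fragment with nested equivalences. *LICS*, 2026. arXiv:2605.15072.
- [FKM25] O. Fiuk, E. Kieroński and V. Michielini. Two-variable logic for hierarchically partitioned and ordered data. *KR*, 2025. arXiv:2512.09508.
- [GCL25] R. Guttenberg, W. Czerwiński and S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. arXiv:2502.07660.
- [GKV97] E. Grädel, P. Kolaitis and M. Vardi. On the decision problem for two-variable first-order logic. *Bull. Symb. Log.* 3, 1997.
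- [GMWK02] R. Givan, D. McAllester, C. Witty and D. Kozen. Tarskian set constraints. *Inf. Comput.* 174, 2002.
- [GS66] S. Ginsburg and E. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.
- [Hod93] W. Hodges. *Model Theory*. Cambridge University Press, 1993.
- [KMPT14] E. Kieroński, J. Michaliszyn, I. Pratt-Hartmann and L. Tendera. Two-variable first-order logic with equivalence closure. *SIAM J. Comput.* 43, 2014.
- [KO12] E. Kieroński and M. Otto. Small substructures and decidability issues for first-order logic with two variables. *J. Symb. Log.* 77, 2012.
- [KT09] E. Kieroński and L. Tendera. On finite satisfiability of two-variable first-order logic with equivalence relations. *LICS*, 2009.
- [Ler11] J. Leroux. Vector addition system reachability problem: a short self-contained proof. *POPL*, 2011.
- [Min67] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.
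- [Tuz85] Z. Tuza. Critical hypergraphs and intersecting set-pair systems. *J. Combin. Theory Ser. B* 39, 1985.
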